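\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Am}{\mathbf{A}}
\newcommand{\Ah}{\widehat{\mathbf{A}}}
\newcommand{\Bm}{\mathbf{B}}
\newcommand{\Bt}{\widetilde{\mathbf{B}}}
\newcommand{\Cm}{\mathbf{C}}
\newcommand{\Em}{\mathbf{E}}
\newcommand{\Gm}{\mathbf{G}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\Pm}{\mathbf{P}}
\newcommand{\Qm}{\mathbf{Q}}
\newcommand{\Rm}{\mathbf{R}}
\newcommand{\Xm}{\mathbf{X}}
\newcommand{\Ym}{\mathbf{Y}}
\newcommand{\Zm}{\mathbf{Z}}
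\newcommand{\Fm}{\boldsymbol{\Phi}}
\allowdisplaybreaks

\begin{document}
\title[High-Order Multilevel Local Time Stepping]{An Explicit Multilevel Local Time Stepping Scheme\\ of Arbitrary Order for Wave Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct explicit, energy conserving local time stepping schemes of every even order for linear wave equations, with any number of refinement levels. On each level, the stiff part of the spatial operator is tamed by a fixed number of damped inner iterations, which we give explicitly in terms of the ratio of the local step sizes. We prove stability under a CFL condition in which the global step size only sees the coarse elements. We further prove convergence with full order, also in the presence of source terms, with constants that depend neither on the smallest element nor on the number of levels. The work per step is linear in the step size ratio for two levels. For general meshes, it is bounded by $C_\varepsilon\sum_i(1+\tau/h_i)^{1+\varepsilon}$ for any $\varepsilon>0$.
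\end{abstract}

\maketitle

\section{Introduction}
Acoustic and elastic waves are commonly simulated by finite elements with a (block) diagonal mass matrix and an explicit time integrator. Corners, cracks, and thin layers call for local mesh refinement. A few small elements then dictate the step size in the entire domain through the CFL condition. \emph{Local time stepping} addresses this by spending additional explicit substeps only where the mesh is fine.

Energy conserving schemes of this kind were designed by Diaz and Grote for arbitrary even order~\cite{DiaG09} and for several levels of refinement~\cite{DiaG15}. High-order variants based on Runge--Kutta methods can be found in~\cite{GroMM15}. In these works, the stability for step sizes adapted to the coarse mesh is examined numerically. Proving it turned out to be delicate even for order two. The convergence analysis in~\cite{GroMS18} needs a CFL condition involving the smallest element, and the underlying scheme can indeed be unstable for certain step sizes. Using the stabilized Chebyshev polynomials of~\cite{CarHS20}, this was resolved by Grote, Michel, and Sauter~\cite{GroMS21} and by Carle and Hochbruck~\cite{CarH22,CarH24}. These results, which are the closest to ours, concern \emph{order two} and \emph{two levels}.

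Other approaches change the setting. Locally implicit schemes solve a linear system on the refined region, see~\cite{HocS16} for order two and~\cite{ChaI16} for order four. Tent pitching reaches high order with locally varying steps, but it rests on a discontinuous Galerkin discretization of a first-order system on causal space--time meshes~\cite{MonR05,DraGSW22}. To the best of our knowledge, the following question has remained open, both for orders above two and for more than two levels: \emph{is there an explicit, energy conserving local time stepping scheme which is provably stable and convergent under the CFL condition of the coarse mesh?}

We answer this question affirmatively for all even orders and any number of levels at once. The starting point is an idea of Altmann and Deiml~\cite{AltD23} from poroelasticity. They replace an implicit solve by $K$ inner iteration steps, of which all but the last are damped, and fix $K$ a priori in terms of a coupling parameter~$\omega$. The damping provides stability, and the undamped step provides consistency. In our setting, $\omega$ measures the stiffness of one level relative to the next coarser one. The new ingredient is a separation of the two kinds of steps. We repeat the inner iteration several times and confine the damped steps to the refined region, whereas the products belonging to the undamped steps use the matrix without cut-off. As a result, the cut-off cannot affect the order. Moreover, the construction reproduces its own hypotheses and can thus be applied level by level.

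Section~\ref{sec:prelim} introduces the model problem and the levels. In Section~\ref{sec:methods}, we review the schemes on which we build and define the new one. Stability and convergence are proved in Section~\ref{sec:convergence}. Section~\ref{sec:examples} bounds the computational work and applies the results to discontinuous Galerkin methods and graded meshes.

\subsection*{Notation}
We write $\|\cdot\|$ for the Euclidean norm and the induced matrix norm, and $\|v\|_\Bm^2=v^T\Bm v$. Inequalities between symmetric matrices are meant in the sense of quadratic forms. For an index set $S\subseteq\{1,\dots,N\}$, the diagonal projection onto the corresponding coordinates is $\Pm_S$. For functions of time, $\|\cdot\|_\infty$ is the maximum of the norm over $[0,T]$. Unless stated otherwise, $C$ is a generic constant that only depends on the order of the scheme.

\section{Preliminaries}\label{sec:prelim}

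\subsection{The wave equation and its spatial discretization}
Our model problem on a bounded polyhedral domain $\Omega$ reads
\begin{equation}\label{eq:wave}
	\partial_t^2\mathsf u-\nabla\cdot(c^2\nabla\mathsf u)=\mathsf f\quad\text{in }(0,T]\times\Omega,
	\qquad \mathsf u=0\quad\text{on }(0,T]\times\partial\Omega,
\end{equation}
with given initial values for $\mathsf u$ and $\partial_t\mathsf u$. We discretize in space by mass-lumped or discontinuous finite elements. After scaling with the square root of the (block) diagonal mass matrix, this gives
\begin{equation}\label{eq:semi}
	\ddot u+\Am u=f,\qquad u(0)=u^0,\qquad \dot u(0)=v^0.
\end{equation}
All we use is that $\Am\in\R^{N,N}$ is symmetric and positive definite with at most $\nu$ nonzero entries per row. Linear elastodynamics is therefore covered as well.

Two indices $i,j$ are called neighbors if $\Am_{ij}\neq0$. For an index set $S$, we denote by $S^{[m]}$ the set of indices with distance at most $m$ from $S$ in the resulting graph.

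\subsection{Levels and the stiffness parameter}
Throughout, we aim at order $2k$ with an arbitrary integer $k\ge1$, and we abbreviate
\[
	a\coloneqq k+1\ge2.
\]
The unknowns are sorted into levels according to the step size that they tolerate.

\begin{assumption}[Local CFL conditions]\label{ass:cfl}
We are given step sizes $\tau=\tau_0>\tau_1>\dots>\tau_L$ with ratios $r_\ell\coloneqq\tau_\ell/\tau_{\ell+1}\ge4$ and index sets $I_1\supseteq\dots\supseteq I_L\supseteq I_{L+1}=\emptyset$ such that
\begin{equation}\label{eq:cfl}
	\tau_\ell^2\,\big\|(\Id-\Pm_{I_{\ell+1}})\,\Am\,(\Id-\Pm_{I_{\ell+1}})\big\|\le\frac1{4a},
	\qquad \ell=0,\dots,L.
\end{equation}
\end{assumption}

For $\ell=0$, this is the CFL condition for the global step size $\tau$. It only involves the coarse unknowns, i.e., those outside of $I_1$. The ratios $r_\ell$ may be arbitrarily large and need not be integers. Suitable levels exist for every $\Am$ and every $\tau$, see Corollary~\ref{cor:cost}.

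We surround the levels with a fixed number of buffer layers by setting
\[
	S_{L+1}\coloneqq\emptyset,\qquad S_\ell\coloneqq I_\ell\cup S_{\ell+1}^{[3a]},\qquad \ell=L,\dots,1.
\]
Further, let $s_\ell\coloneqq2a\tau_\ell^2$. For $0\le\ell<L$, we define the cut-off $\Pm_\ell$, the \emph{stiffness parameter} $\omega_\ell$, and the number of inner iteration steps $K_\ell$ by
\begin{equation}\label{eq:parameters}
	\Pm_\ell\coloneqq\Pm_{S_{\ell+1}^{[2a]}},\qquad
	\omega_\ell\coloneqq4a\,r_\ell^2,\qquad
	K_\ell\coloneqq\big\lceil\sqrt{\omega_\ell}\,\big\rceil .
\end{equation}

\section{Time Stepping Schemes}\label{sec:methods}
We use the time points $t^n=n\tau\le T$ and denote the approximation of $u(t^n)$ by $u^n$. The first two subsections recall known schemes, for simplicity with $f=0$.

\subsection{Leapfrog and modified equation schemes}
Inserting $u^{(2j)}=(-\Am)^ju$ into the Taylor expansion of the central second difference leads to the modified equation scheme~\cite{ShuB87}
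\begin{equation}\label{eq:modified}
	u^{n+1}-2u^n+u^{n-1}=-q(\tau^2\Am)\,u^n,\qquad q(x)\coloneqq-2\sum_{j=1}^k\frac{(-x)^j}{(2j)!}.
\end{equation}
It has order $2k$ and reduces to the leapfrog scheme for $k=1$. For $0\le x\le2$, the terms of $q$ alternate and decrease in modulus, so that
\begin{equation}\label{eq:q}
	\tfrac56\,x\le q(x)\le x.
\end{equation}
Hence, \eqref{eq:modified} is stable if $\tau^2\|\Am\|\le2$. This condition involves the smallest element.

\subsection{Second-order local time stepping}\label{sec:methods:lts}
Let $\Pm$ be the projection onto the fine unknowns. The schemes of~\cite{GroMS21,CarH22,CarH24} can be written as the leapfrog scheme with $\Am$ replaced by
\begin{equation}\label{eq:lts}
	\Am-\Am\Pm\,g(\Pm\Am\Pm)\,\Pm\Am,
\end{equation}
where the polynomial $g$ stems from a stabilized Chebyshev polynomial. The obstacle to higher order is the cut-off. However smooth the function represented by $u$ is, $\Pm\Am u$ jumps at the boundary of the fine region, and further multiplications by $\tau^2\Am$ do not gain powers of $\tau$.

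\subsection{A damped inner iteration}
Let $\Zm$ be symmetric with spectrum in $[0,\omega]$. For the system $(\Id+\Zm)y=b$, we consider $y_0\coloneqq0$ and
\begin{equation}\label{eq:inner}
	y_i\coloneqq\gamma_i\,(b-\Zm y_{i-1})+(1-\gamma_i)\,y_{i-1},\qquad
	\gamma_i\coloneqq\frac1{1+\omega\sin^2(i\pi/K)},
\end{equation}
for $i=1,\dots,K$. The first $K-1$ steps are damped, whereas $\gamma_K=1$. Since step $i$ multiplies the error by $\Id-\gamma_i(\Id+\Zm)$, we have $y_{K-1}=\varphi(\Zm)b$ and $y_K=b-\Zm\varphi(\Zm)b$ with the polynomials
\[
	\varphi(x)\coloneqq\frac{1-\rho(x)}{1+x},\qquad
	\rho(x)\coloneqq\prod_{i=1}^{K-1}\big(1-\gamma_i(1+x)\big).
\]

\begin{lemma}[Number of inner iteration steps]\label{lem:inner}
If $K\ge\sqrt\omega$, then
\begin{equation}\label{eq:phi}
	0\le\varphi(x)\le\frac1{1+x}\qquad\text{and}\qquad x\,\big(1-x\varphi(x)\big)\le2
	\qquad\text{for all }x\in[0,\omega].
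\end{equation}
\end{lemma}

\begin{proof}
Write $x=\omega\sin^2\theta$ and $\xi_i\coloneqq\omega\sin^2(i\pi/K)$. We use $\sin^2\alpha-\sin^2\theta=\sin(\alpha+\theta)\sin(\alpha-\theta)$ and the classical formula $\sin K\theta=2^{K-1}\prod_{i=0}^{K-1}\sin(\theta+i\pi/K)$ to obtain
\[
	\rho(x)=\prod_{i=1}^{K-1}\frac{\xi_i}{1+\xi_i}\ \prod_{i=1}^{K-1}\Big(1-\frac x{\xi_i}\Big)
	=\Big(\frac{\sin K\theta}{K\sin\theta}\Big)^2\ \prod_{i=1}^{K-1}\frac{\xi_i}{1+\xi_i}.
\]
Thus $0\le\rho(x)\le1$ and $x\rho(x)\le\omega/K^2\le1$. The first bound gives the estimate for $\varphi$. The second gives $1-x\varphi(x)=(1+x\rho(x))/(1+x)\le2/(1+x)$.
\end{proof}

\begin{remark}[Constant damping]
In~\cite{AltD23}, the damped steps use $\gamma=2/(2+\omega)$, and $K$ is required to satisfy $\omega^K/(2+\omega)^{K-1}<1$. For odd $K$, this also implies $0\le\rho\le1$ and $x\rho\le1$. Hence, \eqref{eq:phi} and the analysis of Section~\ref{sec:convergence} hold for that iteration as well, but with $K$ of order $\omega\log\omega$. The variable factors in~\eqref{eq:inner} are a Chebyshev-type acceleration. They turn $\rho$ into a multiple of the Fej\'er kernel, which also underlies the schemes in~\cite{DiaG09,CarHS20}.
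\end{remark}

\subsection{A multilevel scheme of order $2k$}
By~\eqref{eq:phi}, the polynomial
\begin{equation}\label{eq:p}
	p(x)\coloneqq x\,\big(1-(x\varphi(x))^{2a-1}\big)=x-x^a\,\varphi(x)^{2a-1}\,x^a
\end{equation}
takes values in $[0,2(2a-1)]$ on $[0,\omega]$, no matter how large $\omega$ is. At the same time, it agrees with $x$ to high order at the origin. The factors $\varphi$ represent damped steps, and we evaluate them locally. The powers of $x$ collect the products of the undamped steps, and we evaluate them without cut-off.

More precisely, let $\varphi_\ell$ be the polynomial $\varphi$ for $\omega=\omega_\ell$ and $K=K_\ell$. Starting from $\Am_L\coloneqq\Am$, we define for $\ell=L-1,\dots,0$
\begin{subequations}\label{eq:compression}
\begin{align}
	\Gm_\ell&\coloneqq s_\ell^{2a-1}\,\Pm_\ell\,\varphi_\ell\big(s_\ell\Pm_\ell\Am_{\ell+1}\Pm_\ell\big)^{2a-1}\,\Pm_\ell,\\
	\Am_\ell&\coloneqq\Am_{\ell+1}-\Am_{\ell+1}^a\,\Gm_\ell\,\Am_{\ell+1}^a .
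\end{align}
\end{subequations}
For $a=1$ and $L=1$, this would have the form~\eqref{eq:lts}. The use of a polynomial in the next-level operator is reminiscent of algebraic multilevel iterations~\cite{AxeV89}.

To include source terms, we factor the correction. Set $\Xm_L\coloneqq0$ and
\begin{equation}\label{eq:X}
	\Xm_\ell\coloneqq\Xm_{\ell+1}+\Am_{\ell+1}^a\Gm_\ell\Big(\Id-\sum_{j=0}^{a-1}\Am_{\ell+1}^j\,\Xm_{\ell+1}\,\Am^{a-1-j}\Big).
\end{equation}
The telescoping sum $\Am^a-\Am_{\ell+1}^a=\sum_{j=0}^{a-1}\Am_{\ell+1}^j(\Am-\Am_{\ell+1})\Am^{a-1-j}$ shows by induction that
\begin{equation}\label{eq:factor}
	\Am_\ell=\Am-\Xm_\ell\Am^a .
\end{equation}
We write $\Ah\coloneqq\Am_0$ and $\Xm\coloneqq\Xm_0$. None of these matrices is assembled. Algorithm~\ref{alg:X} computes $\Xm_\ell y$ using only products with $\Am$ and vector updates.

\begin{algorithm}
\caption{Recursive evaluation of $\Xm_\ell y$ for $\ell<L$}\label{alg:X}
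\begin{algorithmic}
	\State {\bf Input}: level $\ell$, vector $y$; products with $\Am_{\ell+1}$ are evaluated via~\eqref{eq:factor}
	\State $x\gets\Xm_{\ell+1}y$,\quad $z\gets x$
	\For{$i=1:a-1$}
		\State $z\gets\Am_{\ell+1}z+\Xm_{\ell+1}\Am^iy$
	\EndFor
	\State $b\gets\Pm_\ell(y-z)$
	\For{$m=1:2a-1$}
		\State $z\gets\gamma_1b$
		\For{$i=2:K_\ell-1$}
			\State $z\gets\gamma_i\,(b-s_\ell\Pm_\ell\Am_{\ell+1}z)+(1-\gamma_i)\,z$
		\EndFor
		\State $b\gets s_\ell z$
	\EndFor
	\State \Return $x+\Am_{\ell+1}^ab$
\end{algorithmic}
\end{algorithm}

Given $v\in\R^N$ and a tuple of vectors $F=(F_0,\dots,F_k)$, we define $w_j=w_j(v,F)$ by $w_0\coloneqq v$ and
\begin{subequations}\label{eq:scheme}
\begin{equation}\label{eq:scheme:w}
	w_{j+1}\coloneqq F_j-\Am w_j+\Xm\Big(\Am^{k+1}w_j-\sum_{i=0}^{k-j}(-1)^i\Am^{k-i}F_{j+i}\Big),\qquad 0\le j<k.
\end{equation}
With $F^n_i\coloneqq f^{(2i)}(t^n)$, the vector $w_j(u^n,F^n)$ approximates $u^{(2j)}(t^n)$. The time step for $n\ge1$ reads
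\begin{equation}\label{eq:scheme:step}
	u^{n+1}\coloneqq2u^n-u^{n-1}+2\sum_{j=1}^k\frac{\tau^{2j}}{(2j)!}\,w_j(u^n,F^n).
\end{equation}
For the first step, we set $F'_i\coloneqq f^{(2i+1)}(0)$ for $i<k$, $F'_k\coloneqq0$, and
\begin{equation}\label{eq:scheme:start}
	u^1\coloneqq\sum_{j=0}^k\frac{\tau^{2j}}{(2j)!}\,w_j(u^0,F^0)+\sum_{j=0}^{k-1}\frac{\tau^{2j+1}}{(2j+1)!}\,w_j(v^0,F').
\end{equation}
\end{subequations}
For $f=0$, the step~\eqref{eq:scheme:step} is~\eqref{eq:modified} with $\Ah$ in place of $\Am$.

\section{Convergence Analysis}\label{sec:convergence}
We first study a single step of the recursion~\eqref{eq:compression} in scaled form. The essential point is that none of the resulting constants depends on $\omega$.

\begin{proposition}[One level]\label{prop:one}
Let $\Bm$ be symmetric and positive definite with $\Bm\le\omega\Id$, and let $\varphi$ satisfy~\eqref{eq:phi}. Let $S$ be an index set such that
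\begin{itemize}
	\item $\Bm_{ij}\ne0$ only if $i,j$ are neighbors or both belong to $S$,
	\item $\Bm_c\coloneqq(\Id-\Pm_S)\Bm(\Id-\Pm_S)$ satisfies $\|\Bm_c\|\le\frac12$.
\end{itemize}
With $\Pm\coloneqq\Pm_{S^{[2a]}}$, define
\[
	\Zm\coloneqq\Pm\Bm\Pm,\qquad \Fm\coloneqq\Pm\varphi(\Zm)\Pm,\qquad \Gm\coloneqq\Fm^{2a-1},\qquad \Bt\coloneqq\Bm-\Bm^a\Gm\Bm^a.
\]
Then $\Bt$ is symmetric and positive definite, and
\begin{subequations}
\begin{gather}
	\Bt\le\Bm,\qquad \Bt\le4a\,\Id,\qquad \Bt^{-1}\le\Bm^{-1}+5\,\Id,\label{eq:one:spectral}\\
	\|\Bm^a\Gm\Bm^j\|\le4\qquad\text{for }0\le j\le a-1.\label{eq:one:smoothing}
\end{gather}
\end{subequations}
\end{proposition}

\begin{proof}
The matrices $\Pm$, $\Zm$, and $\Fm$ commute, and the spectrum of $\Zm$ lies in $[0,\omega]$. By~\eqref{eq:phi}, we have $0\le\Fm\le(\Id+\Zm)^{-1}$ and $0\le\Zm\Fm\le\Id$. In particular, $\Gm\ge0$ and $\Bt\le\Bm$.

\emph{Step 1: the effect of the cut-off.} We claim that
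\begin{equation}\label{eq:R}
	\Rm_j\coloneqq\Pm\Bm^j-\Zm^j=\Pm\Bm_c^j-(\Pm\Bm_c\Pm)^j\qquad\text{for }1\le j\le2a.
\end{equation}
An entry of $\Rm_j$ is the sum of the products $\Bm_{i_0i_1}\cdots\Bm_{i_{j-1}i_j}$ over all walks with prescribed end points which start in $S^{[2a]}$ and visit its complement. Suppose that such a walk has a nonzero product and also visits $S$. Then it contains a part that connects $S$ with the complement of $S^{[2a]}$ and has only one vertex in $S$. Consecutive vertices of this part are neighbors, so its length is at least $2a+1>j$. This is impossible. Hence, all contributing walks avoid $S$, and we may replace $\Bm$ by $\Bm_c$, which proves~\eqref{eq:R}. For the same reason, $\Bm-\Zm=\Bm_c-\Pm\Bm_c\Pm$. Since $0\le\Bm_c\le\frac12\Id$, we conclude
\begin{equation}\label{eq:Rbounds}
	\|\Rm_j\|\le2^{1-j},\qquad \Pm\Bm^j\Pm\le\Zm^j+2^{-j}\,\Id,\qquad \Bm\le\Zm+\tfrac12\,\Id .
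\end{equation}

\emph{Step 2: proof of~\eqref{eq:one:smoothing}.} For $1\le j\le a$, we have
\begin{equation}\label{eq:PhiB}
	\|\Fm^j\Bm^j\|=\|\Fm^j\Zm^j+\Fm^j\Rm_j\|\le1+2^{1-j}\le2 .
\end{equation}
The bound is trivial for $j=0$. Now use $\Bm^a\Gm\Bm^j=(\Fm^a\Bm^a)^T\,\Fm^{a-1-j}\,(\Fm^j\Bm^j)$.

\emph{Step 3: upper bound.} Because of $\|\Gm\Zm^a\|\le1$ and $\|\Rm_a\|\le\frac12$, we get
\[
	\Bm^a\Gm\Bm^a=(\Zm^a+\Rm_a)^T\Gm\,(\Zm^a+\Rm_a)
	\ge\Zm^{2a}\Gm+\Rm_a^T\Gm\Zm^a+\Zm^a\Gm\Rm_a\ge\Zm^{2a}\Gm-\Id.
\]
Together with~\eqref{eq:Rbounds}, this gives $\Bt\le p(\Zm)+\frac32\Id$ with $p$ from~\eqref{eq:p}. As $0\le x\varphi(x)\le1$, we have $p(x)\le(2a-1)\,x\,(1-x\varphi(x))\le4a-2$ on $[0,\omega]$. Thus $\Bt\le4a\,\Id$.

\emph{Step 4: lower bound.} With $\Ym\coloneqq\Bm^{a-1/2}\Gm^{1/2}$, we can write $\Bt=\Bm^{1/2}(\Id-\Ym\Ym^T)\Bm^{1/2}$. We apply~\eqref{eq:Rbounds} with $j=2a-1\ge3$ and find
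\begin{align*}
	\Ym^T\Ym=\Gm^{1/2}\,\Pm\Bm^{2a-1}\Pm\,\Gm^{1/2}
	&\le(\Zm\Fm)^{2a-1}+\tfrac18\Gm\\
	&\le\big(\Zm+\tfrac18\Id\big)(\Id+\Zm)^{-1}=\Id-\tfrac78\,(\Id+\Zm)^{-1}.
\end{align*}
Hence $\|\Ym\|<1$, so that $\Bt$ is positive definite. Moreover,
\[
	(\Id-\Ym\Ym^T)^{-1}=\Id+\Ym(\Id-\Ym^T\Ym)^{-1}\Ym^T\le\Id+\tfrac87\,\Ym(\Id+\Zm)\Ym^T.
\]
Finally, $\Gm^{1/2}(\Id+\Zm)\Gm^{1/2}\le\Fm^{2a-2}$ and~\eqref{eq:PhiB} with $j=a-1$ yield
\[
	\Bt^{-1}\le\Bm^{-1}+\tfrac87\,\Bm^{a-1}\Fm^{2a-2}\Bm^{a-1}\le\Bm^{-1}+\tfrac{32}7\,\Id. \qedhere
\]
\end{proof}

Next, we show that nothing accumulates over the levels.

\begin{proposition}[All levels]\label{prop:all}
Let Assumption~\ref{ass:cfl} hold. Then $\Ah$ is symmetric and satisfies
\begin{subequations}
\begin{gather}
	\big(\Am^{-1}+11a\,\tau^2\,\Id\big)^{-1}\le\Ah\le\Am,\qquad \tau^2\Ah\le2\,\Id,\label{eq:all:spectral}\\
	\|\Xm\Am^{k-i}\|\le(4a+11)\,(2a\tau^2)^i\qquad\text{for }0\le i\le k.\label{eq:all:X}
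\end{gather}
\end{subequations}
Moreover, the nonzero rows of $\Xm_\ell$ belong to $S_{\ell+1}^{[3a]}$ and its nonzero columns to $S_{\ell+1}^{[2a]}$.
\end{proposition}

\begin{proof}
\emph{Step 1: locality.} The last claim is trivial for $\Xm_L=0$. Assume that it holds for $\Xm_{\ell+1}$. Then the nonzero rows and columns of $\Xm_{\ell+1}\Am^i$, $0\le i\le a$, belong to $S_{\ell+2}^{[3a]}\subseteq S_{\ell+1}$. By~\eqref{eq:factor},
\begin{equation}\label{eq:local}
	\Am_{\ell+1}\text{ and }\Am\text{ differ only in entries with both indices in }S_{\ell+1}.
\end{equation}
A multiplication by $\Am_{\ell+1}$ therefore maps vectors supported in $S_{\ell+1}^{[m]}$ to vectors supported in $S_{\ell+1}^{[m+1]}$. As $\Gm_\ell=\Pm_\ell\Gm_\ell\Pm_\ell$, the claim for $\Xm_\ell$ follows from~\eqref{eq:X}.

\emph{Step 2: proof of~\eqref{eq:all:spectral}.} We show by downward induction that $\Am_\ell$ is symmetric and positive definite with $\tau_\ell^2\Am_\ell\le2\,\Id$. For $\ell=L$, this follows from~\eqref{eq:cfl}. For $\ell<L$, we apply Proposition~\ref{prop:one} to $\Bm=s_\ell\Am_{\ell+1}$ and $S=S_{\ell+1}$, for which $\Bt=s_\ell\Am_\ell$. Its hypotheses are satisfied. Indeed, $\Bm\le2s_\ell\tau_{\ell+1}^{-2}\,\Id=\omega_\ell\Id$, and Lemma~\ref{lem:inner} applies by~\eqref{eq:parameters}. The sparsity condition follows from~\eqref{eq:local}. Lastly, \eqref{eq:local}, the inclusion $I_{\ell+1}\subseteq S_{\ell+1}$, and~\eqref{eq:cfl} give $\|\Bm_c\|\le s_\ell/(4a\tau_\ell^2)=\frac12$. We obtain
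\[
	\tau_\ell^2\Am_\ell\le2\,\Id,\qquad \Am_\ell\le\Am_{\ell+1},\qquad \Am_\ell^{-1}\le\Am_{\ell+1}^{-1}+5s_\ell\,\Id .
\]
Since $s_{\ell+1}\le s_\ell/16$, we have $5\sum_\ell s_\ell\le\frac{32}3a\tau^2$, and~\eqref{eq:all:spectral} follows. For later use, we note that~\eqref{eq:one:smoothing} now reads
\begin{equation}\label{eq:scaled}
	\|\Am_{\ell+1}^a\Gm_\ell\Am_{\ell+1}^j\|\le4\,s_\ell^{a-1-j},\qquad 0\le j\le a-1.
\end{equation}

\emph{Step 3: proof of~\eqref{eq:all:X}.} Let $\Em$ be the spectral projection of $\Am$ for the eigenvalues in $(0,1/s_0]$. It commutes with $\Am$, so that $\|\Xm_\ell\Am^i\Em\|\le s_0^{-i}\|\Xm_\ell\Em\|$. By~\eqref{eq:X}, \eqref{eq:scaled}, and $s_\ell\le s_0$,
\begin{align*}
	\|\Xm_\ell\Em\|&\le\|\Xm_{\ell+1}\Em\|+4s_\ell^{a-1}+4\sum_{j=0}^{a-1}\Big(\frac{s_\ell}{s_0}\Big)^{a-1-j}\|\Xm_{\ell+1}\Em\|\\
	&\le(1+4a)\,\|\Xm_{\ell+1}\Em\|+4s_\ell^{a-1}.
\end{align*}
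The numbers $\zeta_\ell\coloneqq s_\ell^{1-a}\|\Xm_\ell\Em\|$ thus satisfy $\zeta_L=0$ and
\[
	\zeta_\ell\le(1+4a)\,16^{1-a}\,\zeta_{\ell+1}+4\le\tfrac9{16}\,\zeta_{\ell+1}+4 .
\]
This implies $\zeta_0\le10$ and, since $a-1=k$, also $\|\Xm\Am^{k-i}\Em\|\le10\,s_0^i$.

For the remaining part of the spectrum, we use~\eqref{eq:factor} and $\|\Ah\|\le2/\tau^2=4a/s_0$ to get
\[
	\|\Xm\Am^{k-i}(\Id-\Em)\|=\|(\Am-\Ah)\,\Am^{-1-i}(\Id-\Em)\|\le(1+4a)\,s_0^i .
\]
Adding the two bounds completes the proof.
\end{proof}

Stability is now a consequence of the usual leapfrog argument. We set $\Qm\coloneqq q(\tau^2\Ah)$. By~\eqref{eq:q} and~\eqref{eq:all:spectral},
\begin{equation}\label{eq:Q}
	\tfrac56\,\tau^2\Ah\le\Qm\le\tau^2\Ah\le2\,\Id .
\end{equation}

\begin{theorem}[Stability and energy conservation]\label{thm:stability}
Let Assumption~\ref{ass:cfl} hold and $f=0$. Then scheme~\eqref{eq:scheme} conserves the energy
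\[
	\mathcal E^n\coloneqq\Big\|\frac{u^{n+1}-u^n}\tau\Big\|^2_{\Id-\Qm/4}+\Big\|\frac{u^{n+1}+u^n}2\Big\|^2_{\Qm/\tau^2},
\]
which satisfies
\[
	\mathcal E^n\ge\frac12\,\Big\|\frac{u^{n+1}-u^n}\tau\Big\|^2+\frac56\,\Big\|\frac{u^{n+1}+u^n}2\Big\|^2_{(\Am^{-1}+11a\tau^2\Id)^{-1}}.
\]
In particular, the iterates are bounded uniformly in $n$.
\end{theorem}

\begin{proof}
Multiplying $u^{n+1}-2u^n+u^{n-1}=-\Qm u^n$ by $(u^{n+1}-u^{n-1})^T$ shows that $\|u^{n+1}-u^n\|^2+(u^{n+1})^T\Qm u^n=\tau^2\mathcal E^n$ is independent of $n$. The lower bound follows from~\eqref{eq:Q} and~\eqref{eq:all:spectral}.
\end{proof}

We come to the main result. It compares the iterates with an arbitrary smooth function $\tilde u$. This may be the solution of~\eqref{eq:semi}, in which case the defect below vanishes, or a projection of the solution of~\eqref{eq:wave}.

\begin{theorem}[Convergence of order $2k$]\label{thm:main}
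Let Assumption~\ref{ass:cfl} hold and $f\in C^{2k}([0,T],\R^N)$. For $\tilde u\in C^{2k+2}([0,T],\R^N)$, define the defect $d\coloneqq\tilde u''+\Am\tilde u-f$ and
\[
	\eta\coloneqq\tau^{2k}\big(\|\tilde u^{(2k+1)}\|_\infty+\|\tilde u^{(2k+2)}\|_\infty\big)+\sum_{i=0}^{2k}\tau^i\,\|d^{(i)}\|_\infty .
\]
Then the iterates of scheme~\eqref{eq:scheme} satisfy
\[
	\|u^n-\tilde u(t^n)\|\le\|u^0-\tilde u(0)\|+t^n\,\|v^0-\tilde u'(0)\|+C\,t^n(1+t^n)\,\eta .
\]
The constant $C$ only depends on $k$. In particular, it is independent of $\Am$, of the number of levels, and of the ratios $r_\ell$.
\end{theorem}

\begin{proof}
\emph{Step 1: two properties of~\eqref{eq:scheme:w}.} The vectors $w_j(v,F)$ are linear in $(v,F)$, and~\eqref{eq:factor} gives
\[
	w_{j+1}=-\Ah w_j+F_j-\sum_{i=0}^{k-j}(-1)^i\,\Xm\Am^{k-i}F_{j+i}.
\]
By Proposition~\ref{prop:all} and induction over $j\le k$, we get
\begin{equation}\label{eq:wbound}
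	w_j(v,F)=(-\Ah)^jv+w_j(0,F),\qquad
	\tau^{2j}\|w_j(0,F)\|\le C\sum_{i=0}^k\tau^{2i+2}\|F_i\|.
\end{equation}
Next, let $y_0,\dots,y_k$ be arbitrary, $y_{k+1}\coloneqq0$, and $\tilde F_i\coloneqq y_{i+1}+\Am y_i$. Then the sum in~\eqref{eq:scheme:w} telescopes,
\[
	\sum_{i=0}^{k-j}(-1)^i\Am^{k-i}\tilde F_{j+i}=\Am^{k+1}y_j .
\]
If $w_j=y_j$, then $\Xm$ is applied to zero and $w_{j+1}=\tilde F_j-\Am y_j=y_{j+1}$. Therefore $w_j(y_0,\tilde F)=y_j$ for all $j\le k$. In combination with~\eqref{eq:wbound}, this shows for every $F$ that
\begin{equation}\label{eq:wexact}
	\tau^{2j}\,\|w_j(y_0,F)-y_j\|\le C\sum_{i=0}^k\tau^{2i+2}\,\|y_{i+1}+\Am y_i-F_i\| .
\end{equation}

\emph{Step 2: the error equation.} Choose $y_i=\tilde u^{(2i)}(t^n)$ for $i\le k$ and $F=F^n$. The vectors on the right-hand side of~\eqref{eq:wexact} equal $d^{(2i)}(t^n)$ for $i<k$ and $d^{(2k)}(t^n)-\tilde u^{(2k+2)}(t^n)$ for $i=k$. Hence,
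\begin{equation}\label{eq:even}
	\tau^{2j}\,\big\|w_j(\tilde u(t^n),F^n)-\tilde u^{(2j)}(t^n)\big\|\le C\tau^2\eta .
\end{equation}
Let $e^n\coloneqq u^n-\tilde u(t^n)$ and $\Cm\coloneqq\Id-\frac12\Qm$. We subtract the Taylor expansion of $\tilde u(t^{n+1})-2\tilde u(t^n)+\tilde u(t^{n-1})$ from~\eqref{eq:scheme:step}. With~\eqref{eq:wbound} and~\eqref{eq:even}, this leads to
\[
	e^{n+1}=2\Cm e^n-e^{n-1}+\delta^n,\qquad \|\delta^n\|\le C\tau^2\eta,\qquad n\ge1 .
\]

\emph{Step 3: the first step.} Now choose $y_i=\tilde u^{(2i+1)}(0)$ for $i<k$, $y_k=0$, and $F=F'$. The vectors on the right-hand side of~\eqref{eq:wexact} equal $d^{(2i+1)}(0)$ for $i<k-1$, $d^{(2k-1)}(0)-\tilde u^{(2k+1)}(0)$ for $i=k-1$, and zero for $i=k$. For $j<k$, this gives
\[
	\tau^{2j+1}\,\big\|w_j(\tilde u'(0),F')-\tilde u^{(2j+1)}(0)\big\|\le C\,(\tau+\tau^2)\,\eta .
\]
We compare~\eqref{eq:scheme:start} with the Taylor polynomial of $\tilde u$ of degree $2k$ and use~\eqref{eq:even} for $n=0$. Since $\sum_{j<k}(-x)^j/(2j+1)!$ lies in $[0,1]$ for $0\le x\le2$, we arrive at
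\[
	e^1=\Cm e^0+\delta^0,\qquad \|\delta^0\|\le\tau\,\|v^0-\tilde u'(0)\|+C\,(\tau+\tau^2)\,\eta .
\]

\emph{Step 4: error propagation.} In terms of the Chebyshev polynomials $T_n$ and $U_n$ of the first and second kind, the recursion is solved by
\[
	e^n=T_n(\Cm)\,e^0+\sum_{m=0}^{n-1}U_{n-1-m}(\Cm)\,\delta^m .
\]
By~\eqref{eq:Q}, the spectrum of the symmetric matrix $\Cm$ lies in $[0,1]$. Thus $\|T_n(\Cm)\|\le1$ and $\|U_m(\Cm)\|\le m+1$, which yields $\|e^n\|\le\|e^0\|+n\|\delta^0\|+Cn^2\tau^2\eta$. This is the assertion.
\end{proof}

\begin{remark}[No order reduction]
The bound contains only time derivatives. Neither powers of $\Am$ applied to the solution nor compatibility conditions on $f$ appear, and $f$ need not vanish in the refined region.
\end{remark}

\begin{remark}[Size of the constants]
Condition~\eqref{eq:cfl} allows $1/(4\sqrt{k+1})$ times the maximal leapfrog step size of the coarse block, see Table~\ref{tab:constants}. We made no attempt to optimize this factor or $K_\ell$. For order two and two levels, the schemes of Section~\ref{sec:methods:lts} remain preferable.
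\end{remark}

\begin{table}
\caption{Step size admitted by~\eqref{eq:cfl} relative to the leapfrog limit of the coarse block, and number of inner iteration steps according to~\eqref{eq:parameters}.}
\label{tab:constants}
\begin{tabular}{c|cccc}
	order $2k$ & 2 & 4 & 6 & 8\\ \hline
	relative step size & 0.176 & 0.144 & 0.125 & 0.111\\
	$K_\ell$ for $r_\ell=10$ & 29 & 35 & 40 & 45
\end{tabular}
\end{table}

\section{Computational Work and Examples}\label{sec:examples}
It remains to verify that the additional work is local. Afterwards, we return to the wave equation~\eqref{eq:wave}. All statements in this section are analytical.

\subsection{Work per time step}
We count arithmetic operations, not including the evaluation of $f$ and its derivatives.

\begin{proposition}[Work]\label{prop:cost}
Let $n_\ell\coloneqq|S_\ell^{[3a]}|$ and $\beta\coloneqq5a^{3/2}$. One step of scheme~\eqref{eq:scheme} needs at most
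\[
	C\,\nu\,\Big(N+\sum_{\ell=1}^L\beta^\ell\,\frac\tau{\tau_\ell}\,n_\ell\Big)
\]
operations. For $L=1$, this is at most $C\nu\,(N+\nu^{3a}\,|I_1|\,\tau/\tau_1)$.
\end{proposition}

\begin{proof}
Let $W_\ell$ be the cost of applying $\Xm_\ell$, so that $W_L=0$. Each product with $\Am_{\ell+1}$ applies $\Xm_{\ell+1}$ once. Hence, Algorithm~\ref{alg:X} applies $\Xm_{\ell+1}$ in total
\[
	1+2(a-1)+(2a-1)(K_\ell-2)+a\le(2a-1)K_\ell\le\beta r_\ell
\]
times, where we used $K_\ell\le2\sqrt a\,r_\ell+1$ and $r_\ell\ge4$. Each application comes with at most $C$ products with $\Am$ and vector updates. By Step~1 in the proof of Proposition~\ref{prop:all}, these are only needed on $S_{\ell+1}^{[3a]}$. Thus $W_\ell\le\beta r_\ell\,(C\nu n_{\ell+1}+W_{\ell+1})$. A time step consists of at most $C$ applications of $\Xm_0$, products with $\Am$, and vector updates, which gives the first bound. The second follows from $|S^{[1]}|\le\nu|S|$.
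\end{proof}

For two levels, the fine unknowns are thus updated $\mathcal O(\tau/\tau_1)$ times per global step, as in the second-order schemes. For general meshes, the natural benchmark is that unknown $i$ is updated $1+\tau/\vartheta_i$ times, where
\[
	\vartheta_i\coloneqq\Big(4a\sum_{j}|\Am_{ij}|\Big)^{-1/2}
\]
is its own admissible step size. We reach this up to an arbitrarily small loss in the exponent.

\begin{corollary}[Arbitrary meshes]\label{cor:cost}
For every $\varepsilon>0$ and every $\tau>0$, there are levels satisfying Assumption~\ref{ass:cfl} such that one time step needs at most
\[
	C(k,\nu,\varepsilon)\,\sum_{i=1}^N\Big(1+\frac\tau{\vartheta_i}\Big)^{1+\varepsilon}
\]
operations.
\end{corollary}

\begin{proof}
Set $r\coloneqq\max\{4,\beta^{1/\varepsilon},2\nu^{3a}\}$, $\tau_\ell\coloneqq\tau r^{-\ell}$, and $I_\ell\coloneqq\{i:\vartheta_i<\tau_{\ell-1}\}$. Let $L$ be the number of nonempty sets $I_\ell$. Then~\eqref{eq:cfl} follows from Gershgorin's theorem. The set $S_\ell^{[3a]}$ is the union of the sets $I_j^{[3a(j-\ell+1)]}$ with $j\ge\ell$. Therefore,
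\[
	\sum_{\ell=1}^L(\beta r)^\ell n_\ell
	\le\sum_{j=1}^L|I_j|\sum_{\ell=1}^j(\beta r)^\ell\,\nu^{3a(j-\ell+1)}
	\le2\nu^{3a}\sum_{j=1}^L(\beta r)^j\,|I_j| .
\]
An index $i\in I_m\setminus I_{m+1}$ satisfies $r^{m-1}<\tau/\vartheta_i$. Its contribution to the last sum is at most $2(\beta r)^m\le2\beta r\,(\tau/\vartheta_i)^{1+\varepsilon}$, since $\beta\le r^\varepsilon$. Proposition~\ref{prop:cost} now gives the claim.
\end{proof}

\subsection{Discontinuous Galerkin discretization}
Consider the symmetric interior penalty method for~\eqref{eq:wave} on a shape-regular simplicial mesh, with a penalty large enough for coercivity~\cite{GroSS06}. We use an elementwise $L^2$-orthonormal basis of the discrete space $V_h$ and identify functions in $V_h$ with their coefficient vectors. Then $\nu$ is bounded and $\vartheta_i\gtrsim h_i$, where $h_i$ is the diameter of the element carrying unknown $i$. The constants in these two statements do not depend on the local mesh sizes.

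Let $\Pi_h$ be the $L^2$-projection onto $V_h$, and let $W$ be the space of all $\mathsf w\in H^1_0(\Omega)$ with $\nabla\cdot(c^2\nabla\mathsf w)\in L^2(\Omega)$. For $\mathsf w\in W$, we denote by $R_h\mathsf w\coloneqq-\Am^{-1}\Pi_h\nabla\cdot(c^2\nabla\mathsf w)$ the discrete solution of the elliptic problem whose exact solution is $\mathsf w$.

\begin{corollary}[Full discretization]\label{cor:dg}
Let Assumption~\ref{ass:cfl} hold, and let the solution of~\eqref{eq:wave} satisfy $\mathsf u\in C^{2k+2}([0,T],W)$. Apply scheme~\eqref{eq:scheme} with the $L^2$-projections of the data. Then
\[
	\|u^n-\mathsf u(t^n)\|_{L^2(\Omega)}\le C(k,T)\,\Big(\tau^{2k}\,\|\mathsf u\|_{C^{2k+2}([0,T],L^2)}+\|\mathsf u-R_h\mathsf u\|_{C^{2k+2}([0,T],L^2)}\Big).
\]
\end{corollary}

\begin{proof}
We apply Theorem~\ref{thm:main} with $\tilde u=R_h\mathsf u$. Since $\Am\tilde u=\Pi_h(\mathsf f-\partial_t^2\mathsf u)$, the defect equals $d=\Pi_h\partial_t^2(R_h\mathsf u-\mathsf u)$. The initial errors are the projections of $\mathsf u-R_h\mathsf u$ and of its time derivative at $t=0$. The triangle inequality and $\tau\le T$ complete the proof.
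\end{proof}

Whenever the elliptic problem is approximated with order $h^{m+1}$ by elements of degree $m$, the total error is therefore $\mathcal O(\tau^{2k}+h^{m+1})$.

\subsection{Graded meshes}
Consider a two-dimensional mesh that is graded towards a corner at the origin. Elements at distance $|x|$ have a diameter of order $h|x|^{1-\mu}$ with $0<\mu<1$, down to a smallest diameter of order $h^{1/\mu}$. Then $N$ is of order $h^{-2}$, and $\mathcal O(h^{-2}\,2^{-2j\mu/(1-\mu)})$ elements have a diameter below $2^{-j}h$.

Let $\tau=h$. A two-level scheme has to treat a fixed fraction of all elements as fine and needs of order $h^{1-1/\mu}$ substeps on them. In contrast, Corollary~\ref{cor:cost} bounds the work per step by a multiple of
\[
	h^{-2}\sum_{j\ge0}2^{\,j\,(1+\varepsilon-2\mu/(1-\mu))}.
\]
For $\mu>1/3$ and sufficiently small $\varepsilon$, this is $\mathcal O(N)$. In this range, a provably stable step on the graded mesh has the same complexity as on a uniform mesh of width~$h$.

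\section{Conclusions}
Explicit and energy conserving local time stepping is possible at every even order and with any number of levels, under a CFL condition for the global step size that only involves the coarse unknowns. The construction combines an a priori number of damped inner iteration steps on the refined region with undamped products that are not cut off. All constants in the stability and error bounds are independent of the refinement.

Some questions are left open. The work bound loses a factor $\beta$ per level, and we do not know whether $\varepsilon=0$ can be achieved in Corollary~\ref{cor:cost}. The error is estimated in the $L^2$-norm only. Finally, the analysis assumes exact arithmetic and is not accompanied by numerical experiments. For large step size ratios, the powers of $\Am$ in Algorithm~\ref{alg:X} can amplify rounding errors, so that an implementation will need a careful ordering of the products.

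\begin{thebibliography}{DGSW22}

\bibitem[AD23]{AltD23}
R.~Altmann and M.~Deiml.
A novel iterative time integration scheme for linear poroelasticity.
Preprint arXiv:2304.12224, 2023.

\bibitem[AV89]{AxeV89}
O.~Axelsson and P.~S. Vassilevski.
Algebraic multilevel preconditioning methods.~I.
\emph{Numer. Math.}, 56, 1989.

\bibitem[CH22]{CarH22}
C.~Carle and M.~Hochbruck.
Error analysis of multirate leapfrog-type methods for second-order semilinear ODEs.
\emph{SIAM J. Numer. Anal.}, 60, 2022.

\bibitem[CH24]{CarH24}
C.~Carle and M.~Hochbruck.
Error analysis of second-order local time integration methods for discontinuous Galerkin discretizations of linear wave equations.
\emph{Math. Comp.}, 93, 2024.

\bibitem[CHS20]{CarHS20}
C.~Carle, M.~Hochbruck, and A.~Sturm.
On leapfrog-Chebyshev schemes.
\emph{SIAM J. Numer. Anal.}, 58, 2020.

\bibitem[CI16]{ChaI16}
J.~Chabassier and S.~Imperiale.
Fourth-order energy-preserving locally implicit time discretization for linear wave equations.
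\emph{Internat. J. Numer. Methods Engrg.}, 106, 2016.

\bibitem[DG09]{DiaG09}
J.~Diaz and M.~J. Grote.
Energy conserving explicit local time stepping for second-order wave equations.
\emph{SIAM J. Sci. Comput.}, 31, 2009.

\bibitem[DG15]{DiaG15}
J.~Diaz and M.~J. Grote.
Multi-level explicit local time-stepping methods for second-order wave equations.
\emph{Comput. Methods Appl. Mech. Engrg.}, 291, 2015.

\bibitem[DGSW22]{DraGSW22}
D.~Drake, J.~Gopalakrishnan, J.~Sch\"oberl, and C.~Wintersteiger.
Convergence analysis of some tent-based schemes for linear hyperbolic systems.
\emph{Math. Comp.}, 91, 2022.

\bibitem[GMM15]{GroMM15}
M.~J. Grote, M.~Mehlin, and T.~Mitkova.
Runge--Kutta-based explicit local time-stepping methods for wave propagation.
\emph{SIAM J. Sci. Comput.}, 37, 2015.

\bibitem[GMS18]{GroMS18}
M.~J. Grote, M.~Mehlin, and S.~A. Sauter.
Convergence analysis of energy conserving explicit local time-stepping methods for the wave equation.
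\emph{SIAM J. Numer. Anal.}, 56, 2018.

\bibitem[GMS21]{GroMS21}
M.~J. Grote, S.~Michel, and S.~A. Sauter.
Stabilized leapfrog based local time-stepping method for the wave equation.
\emph{Math. Comp.}, 90, 2021.

\bibitem[GSS06]{GroSS06}
M.~J. Grote, A.~Schneebeli, and D.~Sch\"otzau.
Discontinuous Galerkin finite element method for the wave equation.
\emph{SIAM J. Numer. Anal.}, 44, 2006.

\bibitem[HS16]{HocS16}
M.~Hochbruck and A.~Sturm.
Error analysis of a second-order locally implicit method for linear Maxwell's equations.
\emph{SIAM J. Numer. Anal.}, 54, 2016.

\bibitem[MR05]{MonR05}
P.~Monk and G.~R. Richter.
A discontinuous Galerkin method for linear symmetric hyperbolic systems in inhomogeneous media.
\emph{J. Sci. Comput.}, 22--23, 2005.

\bibitem[SB87]{ShuB87}
G.~R. Shubin and J.~B. Bell.
A modified equation approach to constructing fourth order methods for acoustic wave propagation.
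\emph{SIAM J. Sci. Statist. Comput.}, 8, 1987.

\end{thebibliography}
\end{document}
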